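\documentclass[12pt, reqno]{amsart}

\allowdisplaybreaks
\usepackage{amssymb,amsthm,amsmath,bm}

\title[2D micropolar equations with discontinuous data]{The no-slip problem for 2D micropolar equations without angular viscosity: discontinuous data and norm inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Initial-boundary value problem, 2D micropolar equations, uniqueness of weak solutions, harmonic Bergman projection, norm inflation}
\thanks{{\em 2020 Mathematics Subject Classification.} 35Q35, 76D03.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\let\p=\partial
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{{\mathcal Y^\alpha}}
\newcommand{\cE}{\mathcal E}
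\newcommand{\cO}{\mathcal O}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bphi}{{\bm\phi}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the 2D micropolar equations without angular viscosity in a smooth bounded domain with the no-slip condition. Earlier uniqueness theorems take data in $H^2\times W^{1,4}$. We assume only that the velocity lies in $L^r$ for some $r>2$ and that the micro-rotation is bounded and H\"older continuous at boundary points. There is then a global weak solution, which is unique in the whole energy class as long as $\int_0^t\|w\|_{L^\infty}$ is finite. It is unique for all time if the micro-rotation viscosity is small, the kinematic viscosity is large, or the energy is small. For arbitrary viscosities and Sobolev data of any size, it is a strong solution for all time outside a closed null set. We also prove norm inflation for the micro-rotation in $L^\infty$. This disproves the a priori bound used by Liu and Wang to obtain global regularity for all data. That unrestricted statement is neither proved nor disproved here.
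\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

We consider planar micropolar flow in a bounded container when the angular viscosity vanishes. Eringen \cite{Er} proposed the micropolar model for fluids whose particles carry a spin of their own, such as suspensions. In three dimensions it reads
\begin{equation*}
\left\{\begin{array}{l}
\bu_t-(\nu+\kappa)\Delta\bu+\bu\cdot\nabla\bu+\nabla\pi=2\kappa\nabla\times\bw,\\
\bw_t-\gamma\Delta\bw-\gamma'\nabla\nabla\cdot\bw+4\kappa\bw+\bu\cdot\nabla\bw=2\kappa\nabla\times\bu,\\
\nabla\cdot\bu=0.
\end{array}\right.
\end{equation*}
The unknowns are the velocity $\bu$, the pressure $\pi$ and the micro-rotation $\bw$. The constants $\nu$ and $\kappa$ are the kinematic and micro-rotation viscosities, and $\gamma,\gamma'$ are the angular viscosities. For planar flow one has $\bw=(0,0,w)$. Writing $\nabla^\perp=(-\p_2,\p_1)$ and $\curl\bu=\nabla^\perp\cdot\bu$, and taking $\gamma=0$, one obtains
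\begin{equation}\label{eq1}
\left\{\begin{array}{l}
\bu_t-(\nu+\kappa)\Delta\bu+\bu\cdot\nabla\bu+\nabla\pi=-2\kappa\nabla^\perp w,\\
w_t+4\kappa w+\bu\cdot\nabla w=2\kappa\curl\bu,\\
\nabla\cdot\bu=0.
\end{array}\right.
\end{equation}
We pose \eqref{eq1}, with $\nu,\kappa>0$, in a smooth bounded domain $\Omega\subset\R^2$ under the conditions
\begin{equation}\label{eq2}
\bu|_{\p\Omega}=0,\qquad (\bu,w)|_{t=0}=(\bu_0,w_0).
\end{equation}

\vskip .1in
The theory with full viscosity is presented in \cite{Luk}. In the whole plane, Dong and Zhang \cite{DZ} proved global regularity for \eqref{eq1}, and Dong, Li and Wu \cite{DLW} did so for the system with angular viscosity only. For a reduced model of the latter kind, Fanelli and Fern\'andez Dalgo \cite{FF} recently constructed solutions of Yudovich type.

\vskip .1in
Less is known in the presence of a boundary. Jiu, Liu, Wu and Yu \cite{JLWY} treated bounded domains with angular viscosity only. Without angular viscosity, Zhao \cite{Zhao} obtained global solutions in a 3D strip for data that are small in $H^2$. The work closest to ours is that of Liu and Wang \cite{LW}. Their theorem states that, for $\bu_0\in H^2$ and $w_0\in W^{1,4}$ satisfying compatibility conditions, \eqref{eq1}--\eqref{eq2} has a unique global solution in the class
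\begin{equation}\label{regclass}
\bu\in L^\infty(0,T;H^1_0)\cap L^2(0,T;W^{2,m}),\qquad w\in L^\infty(0,T;W^{1,m})
\end{equation}
with $m=4$. Following the same approach, Wang, Xu and Liu \cite{WXL} state this without compatibility conditions and with a magnetic field. As we explain after Theorem \ref{T2}, one step of the proof in \cite{LW} fails, and we use neither theorem.

\vskip .1in
Our first aim is a well-posedness theory that requires no derivatives of the data. For $0<\alpha<1$, let $\Y$ be the space of those $w\in L^\infty(\Omega)$ which have boundary values $w(\xi)$ such that
$$
|w(x)-w(\xi)|\le C|x-\xi|^\alpha\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\p\Omega .
$$
We write $[w]_\alpha$ for the least such $C$ and put $\|w\|_\Y=\|w\|_{L^\infty}+[w]_\alpha$. This space contains $W^{1,4}$ if $\alpha\le\frac12$. It also contains every bounded measurable function with compact support in $\Omega$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$, and put
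$$E_0=\|\bu_0\|_{L^2}^2+\|w_0\|_{L^2}^2 .$$
Weak solutions are understood in the energy class; see Definition \ref{weak}.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\nu,\kappa>0$, $2<r<\infty$ and $0<\alpha<1-\frac2r$. Assume that
$$\bu_0\in H\cap L^r(\Omega),\qquad w_0\in\Y .$$
Then \eqref{eq1}--\eqref{eq2} has a global weak solution, and there is $T^*\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] All weak solutions with these data coincide on $[0,T^*)$, and
$$w\in L^\infty(0,T;\Y),\qquad\curl\bu\in L^1(0,T;L^\infty)\qquad\text{for }T<T^*.$$
If $T^*<\infty$, then $\int_0^{T^*}\|w\|_{L^\infty}dt=\infty$.
\item[(ii)] For every $R>0$ there is $\varepsilon_0=\varepsilon_0(\Omega,r,\alpha,R)>0$ such that, if
\begin{equation}\label{small}
\kappa+\|\bu_0\|_{L^r}+\|w_0\|_\Y\le R\nu\qquad\text{and}\qquad\kappa E_0\le\varepsilon_0\nu^3,
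\end{equation}
then $T^*=\infty$, $w\in L^\infty(0,\infty;\Y)$, and $\|w(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{enumerate}
If in addition $\bu_0\in V\cap H^2$ and $w_0\in W^{1,m}$ with $2<m<\infty$, then the following hold, whether or not \eqref{small} does.
\begin{enumerate}
\item[(iii)] The solution belongs to the class \eqref{regclass} for every $T<T^*$.
\item[(iv)] Every global weak solution satisfies $\bu\in L^\infty(0,T;V)$ for all $T<\infty$. It has a relatively open regular set $\cO\subset\Omega\times[0,\infty)$, each time slice of which has full measure in $\Omega$, in the sense that
$$\bu\in L^2(I;W^{2,m}(B)),\qquad w\in L^\infty(I;W^{1,m}(B))$$
for every cylinder $B\times I$ with compact closure in $\cO$.
\end{enumerate}
\end{theorem}

For given data of any size, \eqref{small} holds when $\kappa$ is small and also when $\nu$ is large. For given viscosities, it holds when the energy is small in terms of $R$, and $R$ may be arbitrarily large. No compatibility condition is needed in (iii) or (iv). To our knowledge, (i) and (ii) are the first uniqueness results for \eqref{eq1}--\eqref{eq2} with discontinuous micro-rotation.

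\vskip .1in
Our second result shows that the bound on $w$ cannot be made independent of its modulus of continuity at the boundary.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\nu,\kappa>0$ and $0<\varepsilon<1$. There is $w_0\in C_c^\infty(\Omega)$ with $\|w_0\|_{L^\infty}=\varepsilon$ such that the solution with data $(0,w_0)$ satisfies
$$\sup_{0\le t<\min(\varepsilon,T^*)}\|w(t)\|_{L^\infty}>\frac1\varepsilon .$$
\end{theorem}

The global $W^{1,4}$ estimate in \cite{LW} is deduced from Proposition 3.3 of that paper (in the numbering of the arXiv version), which asserts that
\begin{equation}\label{false}
\|w\|_{L^\infty(0,T;L^\infty)}\le C\big(T,\|\bu_0\|_{H^1},\|w_0\|_{L^\infty}\big).
\end{equation}
This is obtained by letting $q\to\infty$ in an $L^q$ estimate whose constant is taken to be independent of $q$. But that constant comes from the $W^{1,q}$ estimate for the Stokes system, and it is unbounded in $q$. The data in Theorem \ref{T2} satisfy all the hypotheses of \cite{LW}, so \eqref{false} is false in every smooth bounded domain.

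We stress what is not proved here. Theorem \ref{T2} does not produce a singularity, and Theorem \ref{T1} does not give $T^*=\infty$ without \eqref{small}. Thus Theorem \ref{T1} goes beyond the statements of \cite{LW,WXL} in the class of data and in the class of uniqueness, but for unrestricted data and viscosities it recovers their global regularity only in the partial form (iv). We regard the unrestricted statement as open.

\vskip .1in
We now describe the difficulty and the method. In the whole plane, the quantity $\curl\bu-\frac{2\kappa}{\nu+\kappa}w$ of \cite{DZ} solves a parabolic equation, and this bounds $w$. In a domain we use the auxiliary field introduced by Liu and Wang. Put
$$\mu=\nu+\kappa,\qquad a=\frac{4\kappa\nu}{\mu},\qquad b=\frac{4\kappa^2}{\mu},\qquad c=\frac{2\kappa}{\mu},$$
let $Sw\in V$ solve the stationary Stokes system with force $-\nabla^\perp w$, and set
$$\bg=\bu-cSw .$$
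As observed in \cite{LW}, $\bg$ is smoother than $\bu$. Our starting point is the identity $\curl Sw=w-Pw$, where $P$ is the harmonic Bergman projection up to an operator of finite rank. It reflects the classical fact that the vorticity of a no-slip flow is orthogonal to a space of harmonic functions; see, e.g., \cite{LM}. The equation for $w$ becomes
\begin{equation}\label{weq}
w_t+\bu\cdot\nabla w+aw=f,\qquad f:=-bPw+2\kappa\curl\bg .
\end{equation}
The operator $P$ is unbounded on $L^\infty$. Hence \eqref{weq} resembles the Euler equation with Riesz forcing, for which mild and strong ill-posedness in $L^\infty$ are due to Elgindi and Masmoudi \cite{EM} and to Elgindi and Shikh Khalil \cite{ES}, respectively. However, the kernel of $P$ is singular only at the boundary, where the fluid is at rest. This is why a H\"older condition at boundary points suffices. It also allows us to estimate $P(\bu\cdot\nabla w)$ with no loss of derivatives.

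For uniqueness we use Yudovich's argument \cite{Yud}, together with a splitting of the competing weak solution, which is not known to be bounded. The proof of Theorem \ref{T2} uses data spread over many scales, as in \cite{ES}, and an expansion of the velocity at a boundary point in the spirit of Kiselev and \v Sver\'ak \cite{KS}. Here the leading term is a shear.

\vskip .1in
Section \ref{prel} contains the linear tools and Section \ref{apriori} the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{proofT1} and \ref{proofT2}.

\section{Preliminaries}\label{prel}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $d(x)=\dist(x,\p\Omega)$. H\"older norms are taken on $\overline\Omega$. Let $\PP$ be the Leray projection and $A=-\PP\Delta$ the Stokes operator. The field $Sw\in V$ is defined by
\begin{equation}\label{defS}
\int_\Omega\nabla Sw:\nabla\bphi\,dx=\int_\Omega w\curl\bphi\,dx\qquad\text{for all }\bphi\in V .
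\end{equation}
The first lemma is classical; see \cite{Galdi,Giga,GS}. The estimates \eqref{sg2} and \eqref{sg3} follow from \eqref{sg1} by duality and by interpolation.

\begin{lemma}\label{stokes}
Let $1<p\le q<\infty$ and $0<\alpha<1$. The operators $A^{-1}\PP:L^q\to W^{2,q}$, $S:L^q\to W^{1,q}_0$ and $S:W^{1,q}\to W^{2,q}$ are bounded. There is $\lambda>0$ such that
\begin{align}
\|\nabla^je^{-tA}\PP\bv\|_q&\le Ce^{-\lambda t}t^{-\frac j2-\frac1p+\frac1q}\|\bv\|_p,\qquad j=0,1,2,\label{sg1}\\
\|e^{-tA}\PP\nabla\cdot\Sigma\|_q&\le Ce^{-\lambda t}t^{-\frac12-\frac1p+\frac1q}\|\Sigma\|_p,\label{sg2}\\
\|e^{-tA}\PP\bv\|_{C^{1,\alpha}}&\le Ce^{-\lambda t}t^{-\frac{1+\alpha}2-\frac1p}\|\bv\|_p.\label{sg3}
\end{align}
If $\bF\in L^2(0,T;L^q)$, then $\int_0^te^{-(t-\tau)A}\PP\bF\,d\tau\in L^2(0,T;W^{2,q})$.
\end{lemma}

For solenoidal $\bphi$, \eqref{defS} gives $\int Sw\cdot\bphi=\int w\curl A^{-1}\bphi$. We also define a solenoidal field $\mathcal T\bv$ by $\int\mathcal T\bv\cdot\bphi=\int\bv\cdot\nabla\curl A^{-1}\bphi$. By duality,
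\begin{equation}\label{dual}
\|Sw\|_2\le C\|w\|_{(H^1)'},\qquad\|\mathcal T\bv\|_q\le C\|\bv\|_q\quad(1<q<\infty).
\end{equation}

\vskip .1in
The next lemma bounds a no-slip field near the boundary without the usual logarithmic loss.

\begin{lemma}\label{noslip}
Let $\bv\in V$ and $\omega=\curl\bv\in L^\infty$. Then $\|\nabla\bv\|_q\le Cq\|\omega\|_\infty$ for $2\le q<\infty$, so that $\bv$ is log-Lipschitz, and
\begin{equation}\label{pointwise}
|\bv(x)|\le C\int_\Omega\frac{d(x)^2\,|\omega(y)|}{|x-y|\,(|x-y|+d(x))^2}\,dy\le C\,d(x)\|\omega\|_\infty .
\end{equation}
Here $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
The extension of $\bv$ by zero is divergence free in $\R^2$ and has vorticity $\omega1_\Omega$. The first claim is therefore the Calder\'on--Zygmund inequality. In complex notation, the Biot--Savart law reads
$$v_1(x)-iv_2(x)=\frac1{2\pi i}\int_\Omega\frac{\omega(y)}{x-y}\,dy,\qquad x\in\mathbb C .$$
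This integral and its derivative vanish outside $\overline\Omega$. Given $x\in\Omega$, choose $x^*$ with $|x-x^*|\le Cd(x)$ and $\dist(x^*,\Omega)\ge d(x)/C$. In the identity
$$\frac1{x-y}=\frac1{x^*-y}-\frac{x-x^*}{(x^*-y)^2}+\frac{(x-x^*)^2}{(x-y)(x^*-y)^2},$$
only the last term contributes to the integral. Since $|x-y|+d(x)\le C|x^*-y|$ for $y\in\Omega$, we obtain \eqref{pointwise}.
\end{proof}

We turn to $P=I-\curl S$. The left side of \eqref{defS} equals $\int\curl Sw\,\curl\bphi$, so $P$ is the orthogonal projection of $L^2$ onto $(\curl V)^\perp$. In particular, $P1=1$ and $P\curl\bv=0$ for $\bv\in V$. By Lemma \ref{stokes}, $P$ is bounded on $L^q$ and on $W^{1,q}$ for $1<q<\infty$.

Let $\Pi$ be the orthogonal projection onto the harmonic functions in $L^2(\Omega)$. Kang and Koo \cite{KK} proved that, on a smooth bounded domain, its kernel $K$ satisfies
\begin{equation}\label{kernel}
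|\nabla_x^j\nabla_y^kK(x,y)|\le C_{jk}D^{-2-j-k},\qquad D=|x-y|+d(x)+d(y).
\end{equation}
The kernel of $P$ obeys the same bounds. Indeed, let $\chi_l$ be smooth, equal to $1$ near the $l$-th component of $\p\Omega$ and to $0$ near the others. The divergence-free fields in $C_c^\infty$ are the fields $\nabla^\perp\psi$ with $\psi\in C_c^\infty+\operatorname{span}\{\chi_l\}$. Thus $(\curl V)^\perp$ consists of the harmonic functions orthogonal to all $\Delta\chi_l$, and $\Pi-P$ is the projection onto the span of the functions $\Pi\Delta\chi_l$. These lie in $C^\infty(\overline\Omega)$ by \eqref{kernel}, since $\Delta\chi_l$ has compact support. From now on, $K$ denotes the kernel of $P$.

\begin{lemma}\label{bergman}
Let $0<\alpha<1$ and $\theta=\frac{\alpha}{2+2\alpha}$. Then
\begin{gather}
|\nabla Pw|\le C\|w\|_\infty/d,\qquad|Pw|\le C\|w\|_\infty\ln(e+1/d),\label{bloch}\\
\|Pw\|_{C^\alpha}\le C\|w\|_\Y,\qquad\|Pw\|_{C^{\alpha/2}}\le C\|w\|_2^\theta\|w\|_\Y^{1-\theta},\label{holder}\\
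\|Pw\|_\infty\le C\|w\|_\infty\ln(e+\|w\|_\Y)+C\|w\|_2^\theta.\label{log}
\end{gather}
For $\bv\in V$, the function $N(\bv,w)(x)=\int_\Omega\nabla_yK(x,y)\cdot\bv(y)\,w(y)\,dy$ satisfies
\begin{equation}\label{bilinear}
\|N(\bv,w)\|_{C^\alpha}\le C\|\bv/d\|_\infty[w]_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Integration of \eqref{kernel} gives \eqref{bloch}. Fix $x$, and let $\xi$ be a nearest boundary point, so that $|w(y)-w(\xi)|\le[w]_\alpha D^\alpha$. Since $P1=1$,
\begin{align*}
|Pw(x)-w(\xi)|&\le C[w]_\alpha\int_\Omega D^{\alpha-2}dy\le C[w]_\alpha,\\
|\nabla Pw(x)|&\le C[w]_\alpha\int_\Omega D^{\alpha-3}dy\le C[w]_\alpha\,d(x)^{\alpha-1}.
\end{align*}
By the Hardy--Littlewood lemma, such bounds control the $C^\alpha$ norm. This is the first part of \eqref{holder}, and the second follows by interpolation between $L^2$ and $C^\alpha$.

Since $N(\bv,1)=0$, we may also replace $w(y)$ by $w(y)-w(\xi)$ in $N$ and in $\nabla N$. As $|\bv(y)|\le\|\bv/d\|_\infty D$, the same two integrals appear. This proves \eqref{bilinear}.

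Finally, let $\delta=\delta_0(e+\|w\|_\Y)^{-2/\alpha}$ with $\delta_0=\delta_0(\Omega)$ small. For each $x$ there is $x'$ with $|x-x'|\le\delta\le d(x')$. Estimating $Pw(x')$ by \eqref{bloch} and $Pw(x)-Pw(x')$ by the second part of \eqref{holder}, we obtain \eqref{log}.
\end{proof}

The last lemma concerns transport. Its first part is the DiPerna--Lions theorem \cite{DL}, applied after extension by zero.

\begin{lemma}\label{transport}
Let $\bv\in L^1(0,T;V)$, $w_0\in L^2$ and $f\in L^1(0,T;L^2)$.

{\rm(1)} The equation $w_t+\bv\cdot\nabla w+aw=f$ has a unique weak solution in $L^\infty(0,T;L^2)$ with datum $w_0$. It lies in $C([0,T];L^2)$, satisfies $\frac12\frac d{dt}\|w\|_2^2+a\|w\|_2^2=\int fw$, and is given by
\begin{equation}\label{char}
w(x,t)=e^{-at}w_0(X(0;x,t))+\int_0^te^{-a(t-\tau)}f(X(\tau;x,t),\tau)\,d\tau .
\end{equation}
The maps $X(\tau;\cdot,t)$ preserve measure, and for each $t$ and a.e.\ $x$ the curve $X(\cdot\,;x,t)$ is an integral curve of $\bv$ through $(x,t)$.

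{\rm(2)} If $L=\|\bv/d\|_\infty\in L^1(0,T)$, $w_0\in\Y$ and $f\in L^1(0,T;C^\alpha)$, then $\|w(t)\|_\Y\le y(t)$, where
$$y'=Ly+\|f\|_{C^\alpha},\qquad y(0)=\|w_0\|_\Y .$$
\end{lemma}

\begin{proof}[Proof of {\rm(2)}]
For $\xi\in\p\Omega$, define $w(\xi,t)$ by \eqref{char} with $X\equiv\xi$. Since $|\bv(x)|\le L|x-\xi|$, we have $|X(\tau;x,t)-\xi|\le|x-\xi|\exp\int_\tau^tL$. Now subtract the formulas for $w(x,t)$ and $w(\xi,t)$.
\end{proof}

\section{A priori estimates}\label{apriori}

We first fix the notion of solution and state the main estimate.

\begin{definition}\label{weak}
A pair $\bu\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $w\in L^\infty(0,T;L^2)$ is a \emph{weak solution} of \eqref{eq1}--\eqref{eq2} on $[0,T]$ if it is weakly continuous in $L^2$, attains the initial data, and satisfies
\begin{align*}
\frac d{dt}\int_\Omega\bu\cdot\bphi+\mu\int_\Omega\nabla\bu:\nabla\bphi+\int_\Omega(\bu\cdot\nabla\bu)\cdot\bphi&=2\kappa\int_\Omega w\curl\bphi,\\
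\frac d{dt}\int_\Omega w\psi-\int_\Omega w\,\bu\cdot\nabla\psi+4\kappa\int_\Omega w\psi&=2\kappa\int_\Omega\psi\curl\bu
\end{align*}
in $\mathcal D'(0,T)$ for all $\bphi\in V$ and $\psi\in C^1(\overline\Omega)$. It is a \emph{$\Y$-solution} if also $w\in L^\infty(0,T;\Y)$.
\end{definition}

In this section, $r$ and $\alpha$ are as in Theorem \ref{T1}, and $(\bu,w)$ is any weak solution on $[0,T]$ with
$$\kappa+\|\bu_0\|_r+\|w_0\|_\infty\le R .$$
Constants $C$ may depend on $\Omega$, $\nu$, $R$ and the exponents, but not on $\kappa$ or $T$. Constants $C_T$ may also depend on an upper bound for $T$. With this convention, $\mu$ is comparable to $1$, $a$ and $c$ to $\kappa$, and $b$ to $\kappa^2$.

\begin{proposition}\label{main}
Let $(\bu,w)$ be a $\Y$-solution with $[w_0]_\alpha\le R$.

{\rm(1)} We have $\ln\big(e+\|w\|_{L^\infty(0,T;\Y)}\big)\le C_T\exp\big(C\int_0^T\|w\|_\infty dt\big)$.

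{\rm(2)} There is $\varepsilon_0>0$, independent of $\kappa$ and $T$, such that $\kappa E_0\le\varepsilon_0$ implies
$$\|w\|_{L^\infty(0,T;\Y)}+\|f\|_{L^1(0,T;L^\infty)}\le C,$$
where $f$ is defined in \eqref{weq}.
\end{proposition}

The proof uses three estimates that hold for every weak solution. We begin with the energy $E(t)=\|\bu(t)\|_2^2+\|w(t)\|_2^2$.

\begin{proposition}\label{energy}
Every weak solution satisfies
\begin{equation}\label{en1}
E(t)+2\int_0^t\big(\nu\|\nabla\bu\|_2^2+\kappa\|\curl\bu-2w\|_2^2\big)d\tau=E_0 .
\end{equation}
Consequently, $E(t)\le E_0e^{-\kappa t/C}$, $\int_0^T\|\nabla\bu\|_2^2\,dt\le CE_0$ and $\|\bu\|_{L^4(0,T;L^4)}\le C$.
\end{proposition}

\begin{proof}
By Ladyzhenskaya's inequality $\bu_t\in L^2(0,T;V')$, so $\bu$ is an admissible test field. Lemma \ref{transport} gives the identity for $\|w\|_2^2$. Adding the two identities and using $\|\nabla\bu\|_2=\|\curl\bu\|_2$, we get \eqref{en1}. By Poincar\'e's inequality and $2\|w\|_2\le\|\nabla\bu\|_2+\|\curl\bu-2w\|_2$, the integrand is at least $\kappa E/C$. The remaining claims follow.
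\end{proof}

We next derive the equation for $\bg$, as in \cite{LW}. The choice $\psi=\curl A^{-1}\bphi$, with $\bphi$ smooth and solenoidal, gives
$$(Sw)_t=\mathcal T(\bu w)-4\kappa Sw+2\kappa\bu .$$
By \eqref{defS}, the momentum equation says that $\bu_t+\mu A\bg=-\PP(\bu\cdot\nabla\bu)$. Hence the system is equivalent to \eqref{weq} together with
\begin{equation}\label{geq}
\bg(t)=e^{-\mu tA}\bg_0+\int_0^te^{-\mu(t-\tau)A}\bF\,d\tau,\qquad\bg_0=\bu_0-cSw_0,
\end{equation}
where
$$\bF=\bF(\bu,w)=-\PP(\bu\cdot\nabla\bu)-c\,\mathcal T(\bu w)+4\kappa c\,Sw-2\kappa c\,\bu .$$

\begin{lemma}\label{gLq}
For $2\le q<\infty$ there is $\sigma_q>1$ such that
$$\|\nabla\bg\|_{L^\sigma(0,T;L^q)}\le C\quad(1\le\sigma\le\sigma_q),\qquad\|w\|_{L^\infty(0,T;L^q)}\le C_T .$$
\end{lemma}

\begin{proof}
Choose $1<p<2$ with $\frac1p-\frac1q<\frac12$, and let $\frac1k=\frac1p-\frac12$. By \eqref{dual},
$$\|\bF\|_p\le C\|\bu\|_k\big(\|\nabla\bu\|_2+\kappa\|w\|_2\big)+C\kappa^2E^{1/2}.$$
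By Proposition \ref{energy}, the bracket is bounded in $L^2(0,T)$ and the last term in $L^1\cap L^\infty(0,T)$. By the Gagliardo--Nirenberg inequality, $\|\bu\|_k$ is bounded in $L^s(0,T)$ for $2\le s\le\frac{2k}{k-2}$. Thus $\|\bF\|_{L^\sigma(0,T;L^p)}\le C$ for $\sigma\ge1$ close to $1$. We apply \eqref{sg1} to \eqref{geq}. The convolution kernel is integrable on $(0,\infty)$, and the initial term is at most $Ce^{-t/C}t^{-1+1/q}$. This proves the first bound.

Now regard \eqref{weq} as a linear equation for $w$, with $\bu$ and $\bg$ given. Since $P$ is bounded on $L^q$, Picard iteration in \eqref{char} yields a solution bounded by $C_T$ in $L^\infty(0,T;L^q)$. Since $P$ is bounded on $L^2$, there is only one solution in $L^\infty(0,T;L^2)$. So this solution is $w$.
\end{proof}

\begin{lemma}\label{gC1}
Fix $p\in(2,r)$ with $\alpha<1-\frac2p$, and let $\frac1q=\frac1p-\frac1r$. Then $\|\bu\|_{L^s(0,T;L^r)}\le C$ for $2\le s<\infty$. There is $\sigma_0\in(1,2)$ such that, for $1\le\sigma\le\sigma_0$,
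\begin{equation}\label{g1}
\|\bg\|_{L^\sigma(0,T;C^{1,\alpha})}\le C+C\kappa\,\big\|\,\|\nabla\bu\|_2\|w\|_q\big\|_{L^\sigma(0,T)} .
\end{equation}
Moreover,
\begin{equation}\label{g2}
\|\bg\|_{L^{\sigma_0}(0,T;C^{1,\alpha})}+\|\bu\|_{L^\infty(0,T;L^p)}\le C_T .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal B\bv(t)=\int_0^te^{-\mu(t-\tau)A}\PP\nabla\cdot(\bu\otimes\bv)\,d\tau$. The momentum equation gives
$$(I+\mathcal B)\bu=e^{-\mu tA}\bu_0-2\kappa\int_0^te^{-\mu(t-\tau)A}\PP\nabla^\perp w\,d\tau .$$
By \eqref{sg1}, \eqref{sg2} and Proposition \ref{energy}, the right side is bounded by $C$ in $L^s(0,T;L^r)$. For $k\in\{2,r\}$, \eqref{sg2} gives
$$\|\mathcal B\bv(t)\|_k\le C\int_0^t(t-\tau)^{-3/4}\|\bu\|_4\|\bv\|_k\,d\tau .$$
By the Hardy--Littlewood--Sobolev inequality, the norm of $\mathcal B$ on $L^s(J;L^k)$ is at most $C\|\bu\|_{L^4(J;L^4)}$ for any interval $J$. Divide $(0,T)$ into at most $C$ intervals on which this is at most $\frac12$, and solve on them successively. We find that $I+\mathcal B$ is invertible on $L^s(0,T;L^k)$ for both values of $k$, with inverse bounded by $C$. Since $\bu\in L^s(0,T;L^2)$, the first claim follows.

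Next, we write $\nabla\bu=\nabla\bg+c\nabla Sw$ and use $\|\bu\|_r\le C\|\nabla\bu\|_2$ to get
$$\|\bF\|_p\le C\|\bu\|_r\|\nabla\bg\|_q+C\kappa\|\nabla\bu\|_2\|w\|_q+C\kappa^2\big(\|\nabla\bg\|_q+\|w\|_2\big).$$
By the first claim, Lemma \ref{gLq} and Proposition \ref{energy}, the first and last terms are bounded by $C$ in $L^\sigma(0,T)$ for $\sigma\ge1$ close to $1$. Since $\frac{1+\alpha}2+\frac1p<1$ and $\|\bg_0\|_p\le C$, \eqref{g1} follows from \eqref{sg3} and \eqref{geq}. By Lemma \ref{gLq}, the middle term is bounded by $C_T$ in $L^2(0,T)$. This gives the first half of \eqref{g2}. It also gives $\|\bF\|_{L^1(0,T;L^p)}\le C_T$, and hence the second half.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}]
Put
$$h=Pw,\qquad M=\|w\|_\infty,\qquad G=\|\bg\|_{C^{1,\alpha}},\qquad L=\|\bu/d\|_\infty .$$
We have
\begin{equation}\label{curlu}
\curl\bu=\curl\bg+c(w-h).
\end{equation}
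Thus $\curl\bu\in L^1(0,T;L^\infty)$ by \eqref{holder} and \eqref{g2}, and $L\in L^1(0,T)$ by Lemma \ref{noslip}. Let $y\ge\|w\|_\Y$ be the function that Lemma \ref{transport}(2) associates with \eqref{weq}.

The direct bound $\|h\|_{C^\alpha}\le Cy$ would lead to exponential growth, so we use the equation for $h$ instead. Taking $\psi=K(x,\cdot)$ in Definition \ref{weak} and recalling that $P\curl\bu=0$, we obtain
$$h_t+4\kappa h=N(\bu,w).$$
Since $b\le4\kappa$, \eqref{holder} and \eqref{bilinear} imply
$$b\int_0^t\|h\|_{C^\alpha}d\tau\le Cy(0)+C\int_0^tLy\,d\tau .$$
It follows that
$$y(t)\le Z(t):=e+Cy(0)+C\int_0^t(Ly+G)\,d\tau,\qquad Z'\le C(L+G)Z .$$
By Lemma \ref{noslip}, \eqref{curlu} and \eqref{log},
$$L\le C\kappa M\ln Z+C\kappa E^{\theta/2}+CG .$$
Proposition \ref{energy} gives $\kappa\int_0^TE^{\theta/2}dt\le CE_0^{\theta/2}\le C$. Gronwall's inequality now yields
\begin{equation}\label{lnZ}
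\ln Z(t)\le C\Big(1+\int_0^tG\,d\tau\Big)\exp\Big(C\kappa\int_0^tM\,d\tau\Big).
\end{equation}
Together with \eqref{g2}, this proves (1).

For (2), consider the continuous function
$$J(t)=\int_0^t\big(b\|h\|_\infty+\kappa\|\nabla\bu\|_2M\big)d\tau ,$$
and suppose that $J(t)\le1$. Then \eqref{g1} with $\sigma=1$ gives $\int_0^tG\le C$, and so $\int_0^t\|f\|_\infty\le C$. By \eqref{char},
$$\sup_{[0,t]}M+a\int_0^tM\,d\tau\le C .$$
As $a$ is comparable to $\kappa$, we get $\int_0^tM^2\le C/\kappa$, and \eqref{lnZ} gives $Z(t)\le C$. Using the second part of \eqref{holder} and Proposition \ref{energy}, we conclude that
$$J(t)\le C\kappa^2\int_0^tE^{\theta/2}d\tau+C(\kappa E_0)^{1/2}\le C(\kappa E_0)^{\theta/2}+C(\kappa E_0)^{1/2}.$$
If $\varepsilon_0$ is small, this is at most $\frac12$. By continuity, $J\le\frac12$ on $[0,T]$, and the bounds just obtained prove (2).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proofT1}

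We construct a global weak solution and a local $\Y$-solution, and show that they agree. We then prove the assertions on continuation and regularity. From now on, constants may depend on $\kappa$.

\begin{proof}[\bf Existence]
For the global weak solution we use Galerkin's method, with $\bu_n$ in the span of the first $n$ Stokes eigenfunctions and $w_n$ a polynomial of degree at most $n$. The approximations satisfy \eqref{en1}, so they are global and bounded in the energy class. Moreover, $\p_t\bu_n$ is bounded in $L^2(0,T;V')$, and $\int w_n\psi$ is equicontinuous in time for each polynomial $\psi$. Along a subsequence, for every $T$, $\bu_n$ converges strongly in $L^2(0,T;L^2)$ and $w_n$ converges weakly. This suffices to pass to the limit in both products. Since polynomials are dense in $C^1(\overline\Omega)$, the limit is a weak solution.

For the $\Y$-solution we use Schauder's theorem. Let $\beta=\frac{1+\alpha}2+\frac1r<1$ and $T\le1$. Let $\mathcal K$ be the set of pairs $(\bar\bg,\bar w)\in L^2(0,T;H\times(H^1)')$ such that, for a.e.\ $t$,
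$$\bar\bg(t)\in V,\qquad\|\bar\bg(t)\|_r+t^\beta\|\bar\bg(t)\|_{C^{1,\alpha}}\le R_0,\qquad\|\bar w(t)\|_\Y\le R_0 .$$
This set is closed and convex. Given such a pair, put $\bar\bu=\bar\bg+cS\bar w$, $\bar\bF=\bF(\bar\bu,\bar w)$ and $\bar f=-bP\bar w+2\kappa\curl\bar\bg$. We have
$$\|\bar\bF\|_r\le C\big(\|\bar\bu\|_r\|\nabla\bar\bg\|_\infty+\|\bar\bu\|_\infty\|\bar w\|_r+\|\bar\bu\|_r+\|\bar w\|_r\big).$$
Together with Lemmas \ref{noslip} and \ref{bergman}, this gives
$$\|\bar\bF\|_r+\|\bar\bu/d\|_\infty+\|\bar f\|_{C^\alpha}\le C(R_0)t^{-\beta}.$$
Define $\bg$ by \eqref{geq} with force $\bar\bF$, and $w$ by Lemma \ref{transport} with velocity $\bar\bu$ and source $\bar f$. Then
\begin{align*}
\|\bg(t)\|_r+t^\beta\|\bg(t)\|_{C^{1,\alpha}}&\le C\|\bg_0\|_r+C(R_0)T^{1-\beta},\\
\|w(t)\|_\Y&\le e^{C(R_0)T^{1-\beta}}\big(\|w_0\|_\Y+C(R_0)T^{1-\beta}\big).
\end{align*}
Hence $(\bar\bg,\bar w)\mapsto(\bg,w)$ maps $\mathcal K$ into itself, for $R_0$ and $T$ that depend on the data only through an upper bound for $\|\bu_0\|_r+\|w_0\|_\Y$.

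On the image, $(\bg,w)$ is bounded in $L^1(0,T;V\times L^2)$ and in $L^\infty(0,T;H\times L^2)$, and $(\bg_t,w_t)$ is bounded in $L^1(0,T;V'\times(H^1)')$. By the Aubin--Lions--Simon lemma \cite{Simon}, the image is relatively compact.

To check continuity, let $(\bar\bg_n,\bar w_n)$ converge in $\mathcal K$. By \eqref{dual}, $\bar\bu_n$ converges strongly in $L^s(0,T;L^2)$ for all $s<\infty$. Also, $\nabla\bar\bu_n$ converges weakly in $L^\sigma(0,T;L^4)$ for $1<\sigma<1/\beta$, and $\bar w_n$ converges weakly-$*$ in $L^\infty$. Thus every limit point of the images solves the limiting linear equations, whose solutions are unique. So the map is continuous and has a fixed point.

At the fixed point, $\bg\in L^2(0,T;V)$ because $\bF\in L^1(0,T;H)$. Therefore $(\bg+cSw,w)$ is a $\Y$-solution.
\end{proof}

\begin{proof}[\bf Uniqueness]
Let $(\bu,w)$ be a $\Y$-solution on $[0,T]$, and let $(\widetilde\bu,\widetilde w)$ be any weak solution with the same data. Lemmas \ref{gLq} and \ref{gC1} apply to both. In this proof, constants may depend on $T$ and on the two solutions, and $\varphi$ denotes various functions in $L^1(0,T)$.

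Put $\bU=\widetilde\bu-\bu$ and $W=\widetilde w-w$. Let $\Phi$ solve $\Phi-\Delta\Phi=W$ with the homogeneous Neumann condition. Then $\|\Phi\|_{H^1}=\|W\|_{(H^1)'}$, and $\|\nabla\Phi\|_\infty\le C\|W\|_4\le C$. Define the bounded functions
$$\cE(t)=\|A^{-1/2}\bU\|_2^2+\|\Phi\|_{H^1}^2+\mu\int_0^t\|\bU\|_2^2\,d\tau,\qquad\overline\cE(t)=\sup_{[0,t]}\cE .$$

\emph{Step 1: the energy inequality.} Since $\bU_t\in L^2(0,T;V')$ and $W_t\in L^2(0,T;(H^1)')$, we may test the equations for the difference with $A^{-1}\bU$ and $\Phi$. This gives
\begin{align*}
\frac12\frac d{dt}\|A^{-1/2}\bU\|_2^2+\mu\|\bU\|_2^2&\le\int(|\bu|+|\widetilde\bu|)|\bU||\nabla A^{-1}\bU|+2\kappa\int SW\cdot\bU,\\
\frac12\frac d{dt}\|\Phi\|_{H^1}^2&\le\int W\bu\cdot\nabla\Phi+\int\widetilde w\,\bU\cdot\nabla\Phi-2\kappa\int\bU\cdot\nabla^\perp\Phi .
\end{align*}
The first integral is at most $C(\|\bu\|_4+\|\widetilde\bu\|_4)\|\bU\|_2^{3/2}\|A^{-1/2}\bU\|_2^{1/2}$. Integration by parts and Lemma \ref{noslip} give, for $k\ge2$,
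$$\int W\bu\cdot\nabla\Phi=\int\p_iu_j\,\p_i\Phi\,\p_j\Phi\le Ck\|\curl\bu\|_\infty\,\cE^{1-1/k}.$$
We take $k=2\ln(e+1/\cE)$ and use \eqref{dual} and Young's inequality to obtain
\begin{equation}\label{un1}
\cE'\le\varphi\,\cE\ln(e+1/\cE)+C\|\widetilde w\,\nabla\Phi\|_2^2 .
\end{equation}

\emph{Step 2: splitting $\widetilde w$.} Let $f\in L^1(0,T;C^\alpha)$ be the source in \eqref{weq} for the $\Y$-solution. Define $w^\flat$ by
$$w^\flat_t+\widetilde\bu\cdot\nabla w^\flat+aw^\flat=f,\qquad w^\flat(0)=w_0 .$$
By \eqref{char}, $w^\flat$ is bounded. The remainder $w^\sharp=\widetilde w-w^\flat$ solves
\begin{equation}\label{sharp}
w^\sharp_t+\widetilde\bu\cdot\nabla w^\sharp+aw^\sharp=-bPW+2\kappa\curl(\widetilde\bg-\bg),\qquad w^\sharp(0)=0 .
\end{equation}
We claim that, with $q=12/\alpha$,
\begin{equation}\label{claim}
\|w^\sharp(t)\|_q\le C\,\overline\cE(t)^{1/q}.
\end{equation}

Fix $t$ and put $\delta=\overline\cE(t)^{1/12}\le C$. We may assume $\delta>0$. By \eqref{dual}, both $\bU$ and $\widetilde\bg-\bg$ are bounded by $C\delta^6$ in $L^2(0,t;L^2)$. Interpolating with their bounds in $L^1(0,T;W^{1,4})$ and $L^1(0,T;C^{1,\alpha})$, respectively, we find
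\begin{equation}\label{un2}
\int_0^t\|\bU\|_\infty\,d\tau\le C\delta^2,\qquad\int_0^t\|\curl(\widetilde\bg-\bg)\|_\infty\,d\tau\le C\delta^{\frac{6\alpha}{2+\alpha}}\le C\delta^\alpha .
\end{equation}

Let $s\le t$ and $d(x)<2\delta$, and let $\xi$ be a boundary point nearest to $x$. At any point $z$, both velocities are bounded by $\|\bu/d\|_\infty|z-\xi|+\|\bU\|_\infty$. By Gronwall's inequality and \eqref{un2}, their backward integral curves from $(x,s)$ stay within $C\delta$ of $\xi$. Now $w$ and $w^\flat$ have the same datum $w_0\in\Y$ and the same source $f$. So \eqref{char} gives
$$|w^\flat-w|\le C\delta^\alpha\qquad\text{a.e. on }\{d<2\delta\},\text{ for all }s\le t .$$

Let $\zeta$ be a Lipschitz cutoff with $\zeta=0$ for $d\le\delta$, $\zeta=1$ for $d\ge2\delta$, and $|\nabla\zeta|\le1/\delta$. By \eqref{kernel}, on $[0,t]$ we have
$$|P(\zeta W)(x)|\le\|\zeta K(x,\cdot)\|_{H^1}\|W\|_{(H^1)'}\le C\delta^{-3}\delta^6 .$$
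Since $W=w^\sharp+(w^\flat-w)$, it follows that
$$\|PW\|_q\le C\|(1-\zeta)W\|_q+C\delta^3\le C\|w^\sharp\|_q+C\delta^\alpha .$$
With \eqref{sharp} and \eqref{un2}, this gives $\|w^\sharp(s)\|_q\le C\delta^\alpha+C\int_0^s\|w^\sharp\|_q\,d\tau$ for $s\le t$. Gronwall's inequality proves \eqref{claim}.

\emph{Step 3: conclusion.} By \eqref{claim} and the boundedness of $w^\flat$ and $\nabla\Phi$,
$$\|\widetilde w\,\nabla\Phi\|_2^2\le C\cE+C\|w^\sharp\|_q^2\,\cE^{1-2/q}\le C\overline\cE .$$
Thus \eqref{un1} implies $\overline\cE(t)\le\int_0^t\varphi\,\overline\cE\ln(e+1/\overline\cE)\,d\tau$. By Osgood's lemma, $\overline\cE\equiv0$.
\end{proof}

\begin{proof}[\bf Continuation]
Let $T^*$ be the supremum of the times for which a $\Y$-solution exists. We have shown that $T^*>0$ and that every weak solution agrees with this solution on $[0,T^*)$. The bound on $\curl\bu$ follows from \eqref{curlu}.

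Suppose that $T^*<\infty$ and $\int_0^{T^*}\|w\|_\infty\,dt<\infty$. By Proposition \ref{main}(1) and \eqref{g2}, $\|w(t)\|_\Y+\|\bu(t)\|_p$ is bounded on $[0,T^*)$. Since $\alpha<1-\frac2p$, the local construction applies with $p$ in place of $r$. Starting it at a time close to $T^*$ extends the $\Y$-solution beyond $T^*$, a contradiction. This proves (i).

For (ii), the substitution $(\bu,w)(x,t)=\nu(\bu',w')(x,\nu t)$, $\kappa=\nu\kappa'$ reduces the claim to $\nu=1$. Proposition \ref{main}(2) and (i) then give $T^*=\infty$, $w\in L^\infty(0,\infty;\Y)$ and $f\in L^1(0,\infty;L^\infty)$. As $a>0$, \eqref{char} shows that $\|w(t)\|_\infty\to0$.
\end{proof}

\begin{proof}[\bf Regularity]
Let $\bu_0\in V\cap H^2$ and $w_0\in W^{1,m}$, so that $\bg_0\in D(A)$. Let $(\bu,w)$ be any global weak solution, and let $T<\infty$.

\emph{Step 1: the field $\bg$.} Lemma \ref{gC1} now applies with $r$ arbitrarily large, so $\bu\in L^s(0,T;L^q)$ for all finite $s$ and $q$. By Lemma \ref{gLq},
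$$\|\bF\|_q\le C_T(1+\|\bu\|_{2q})(1+\|\nabla\bg\|_{2q}),$$
and hence $\bF\in L^1(0,T;L^q)$ for all $q<\infty$. In \eqref{geq}, the initial term is bounded in $H^2$, and $\|\nabla e^{-\mu tA}\PP\|_{L^q\to L^q}\le Ct^{-1/2}$. By Young's inequality, $\nabla\bg\in L^s(0,T;L^q)$ for all $s<2$ and $q<\infty$, and the same is then true of $\bF$. A second application gives this for all $s<\infty$. In particular, $\bF\in L^2(0,T;L^m)$. Also,
$$\|Ae^{-\mu tA}\bg_0\|_m\le Ct^{-\frac12+\frac1m}\|A\bg_0\|_2\in L^2(0,T).$$
Lemma \ref{stokes} and the $H^1$ energy estimate for the Stokes system give
\begin{equation}\label{gW2}
\bg\in L^\infty(0,T;V)\cap L^2(0,T;W^{2,m}).
\end{equation}
Hence also $\bu=\bg+cSw\in L^\infty(0,T;V)$.

\emph{Step 2: proof of {\rm(iii)}.} Let $T<T^*$. By Lemma \ref{noslip}, $\bu$ is log-Lipschitz with a constant integrable in time, so its flow is uniformly H\"older continuous. Since $w_0$ is H\"older continuous and $f\in L^1(0,T;C^\alpha)$, \eqref{char} gives $w\in L^\infty(0,T;C^{\alpha'})$ for some $\alpha'\in(0,\alpha)$. By \eqref{curlu} and the Schauder estimate for the stream function, $\bu\in L^1(0,T;C^1)$. So the flow is Lipschitz. As $P$ is bounded on $W^{1,m}$ and \eqref{gW2} holds, the Picard iteration in the proof of Lemma \ref{gLq} converges in $L^\infty(0,T;W^{1,m})$. Thus $w\in L^\infty(0,T;W^{1,m})$ and $Sw\in L^\infty(0,T;W^{2,m})$, which proves \eqref{regclass}.

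\emph{Step 3: the set $\cO$.} Extend $\bu$ by zero. It lies in $L^1(0,T;W^{1,4}(\R^2))$ for every $T$. Hence integral curves exist through every point, they are equicontinuous, and uniform limits of integral curves are integral curves. Let $\cO$ be the set of $(x,t)\in\Omega\times[0,\infty)$ such that no integral curve on $[0,t]$ ending at $x$ meets $\p\Omega$. By the Arzel\`a--Ascoli theorem, $\cO$ is relatively open. For compact $Q\subset\cO$, let $\widehat Q$ be the union of the graphs of all backward integral curves from points of $Q$. It is compact for the same reason, and concatenation of curves shows that $\widehat Q\subset\cO$.

To see that the slices of $\cO$ have full measure, we use the argument for almost everywhere uniqueness of trajectories from \cite{CC}. With $\mathcal M$ the maximal operator, Morrey's inequality gives, for a.e.\ $\tau$ and all $x,z$,
$$|\bu(x,\tau)-\bu(z,\tau)|\le\Psi(x,\tau)|x-z|,\qquad\Psi=C(\mathcal M|\nabla\bu|^3)^{1/3}\in L^1(0,T;L^4).$$
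Fix $t$. Since the flow preserves measure, $\int_0^t\Psi(X(\tau;x,t),\tau)\,d\tau<\infty$ for a.e.\ $x\in\Omega$. For such $x$, Gronwall's inequality shows that any integral curve which meets $X(\cdot\,;x,t)$ at some time coincides with it on $[0,t]$. Boundary points are constant integral curves, so $(x,t)\in\cO$.

\emph{Step 4: proof of {\rm(iv)}.} By \eqref{kernel}, all spatial derivatives of $Pw$ are bounded on compact subsets of $\Omega\times[0,\infty)$. In view of \eqref{gW2}, $f\in L^2(0,T;W^{1,m}_{\rm loc}(\Omega))$. We apply \eqref{char} three times, each time on an arbitrary compact cylinder $Q\subset\cO$. Only values on $\widehat Q$ enter the formula.

First, $w$ is bounded on $Q$. Hence it is locally bounded in $\cO$. By \eqref{curlu} and interior elliptic estimates, $\bu$ is log-Lipschitz in $x$ near $\widehat Q$, with a constant integrable in time. So the backward flow from $Q$ is uniformly H\"older continuous in $x$.

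Second, it follows that $w$ is H\"older continuous in $x$, locally uniformly in $\cO$. By interior Schauder estimates, $\bu$ is Lipschitz in $x$ near $\widehat Q$, with a constant integrable in time. So the backward flow from $Q$ is uniformly Lipschitz in $x$.

Third, since this flow also preserves measure, \eqref{char} gives $w\in L^\infty(I;W^{1,m}(B))$ when $Q=\overline B\times\overline I$. Finally, \eqref{curlu}, \eqref{gW2} and interior elliptic estimates on a slightly larger cylinder give $\bu\in L^2(I;W^{2,m}(B))$. Theorem \ref{T1} is proved.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{proofT2}

We argue by contradiction. A bound on $w$ will bound the shear accumulated near a boundary point. For suitable data, every dyadic scale then contributes with the same sign to the rate of shear, and this violates the bound.

Fix $r=4$ and $\alpha=\frac14$; by Theorem \ref{T1}(i), $T^*$ does not depend on this choice. Suppose that the theorem fails for some $\varepsilon$, and put $M=1/\varepsilon$. Let $\bu_0=0$, and let $w_0\in C_c^\infty(\Omega)$ satisfy $\|w_0\|_\infty=\varepsilon$. By Theorem \ref{T1}(i),
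\begin{equation}\label{hyp}
T^*>\varepsilon\qquad\text{and}\qquad\|w(t)\|_\infty\le M\quad\text{for }0\le t\le\varepsilon .
\end{equation}
By Theorem \ref{T1}(iii), $w$ is continuous and the flow is Lipschitz. Below, constants may depend on $\Omega,\nu,\kappa,\varepsilon$, but not on $w_0$, on $t\le\varepsilon$, or on the small scale $\rho$. With $G=1+\|\bg\|_{C^{1,\alpha}}$, \eqref{g2} gives
\begin{equation}\label{eta}
\int_0^tG\,d\tau\le\eta(t):=Ct^{1-1/\sigma_0}.
\end{equation}

Identify $\R^2$ with $\mathbb C$. Choose coordinates so that $0\in\p\Omega$, with inner normal $i$. Take $r_0>0$ such that the disc $B$ with center $ir_0$ and radius $r_0$ lies in $\Omega$, while $-B$ lies outside $\Omega$. Put
$$h=Pw,\qquad\ell(\rho,t)=h(i\rho,t),\qquad\Lambda(\rho,t)=c\int_0^t\ell(\rho,\tau)\,d\tau .$$

\begin{lemma}\label{ell}
For small $\rho$,
$$\ell(\rho,t)=-\frac2\pi\int_{\Omega\cap\{|x|>\rho\}}\re(x^{-2})\,w(x,t)\,dx+O(1).$$
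\end{lemma}

\begin{proof}
The harmonic Bergman kernel of the unit disc is $\frac2\pi\re(1-z\bar z')^{-2}-\frac1\pi$. Hence the kernel of $B$ at the point $i\rho$ is
$$k(x)=-\frac2\pi\Big(\frac{r_0}{r_0-\rho}\Big)^2\re(x+i\rho')^{-2}-\frac1{\pi r_0^2},\qquad\rho'=\frac{r_0\rho}{r_0-\rho}.$$
This is the real part of a function holomorphic near $\overline\Omega$. So $\nabla^\perp k$ is a gradient, and $k$ is orthogonal to $\curl Sw=w-h$. Therefore
$$\ell=\int_Bkh\,dx=\int_\Omega kw\,dx-\int_{\Omega\setminus B}kh\,dx .$$
On $\Omega$ we have $|k|\le C(|x|+\rho)^{-2}$. Near the origin, $\Omega\setminus B$ lies in $\{|x_2|\le Cx_1^2\}$, so $\|k\|_{L^{5/4}(\Omega\setminus B)}\le C$. Since $\|h\|_5\le CM$, the last integral is $O(1)$. In $\int_\Omega kw$, the region $|x|\le\rho$ contributes $O(1)$. For $|x|>\rho$ we have
$$\Big|k+\frac2\pi\re(x^{-2})\Big|\le C(1+\rho|x|^{-3}),$$
and the integral of the right side over $\Omega\cap\{|x|>\rho\}$ is $O(1)$.
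\end{proof}

At scale $\rho$, the flow is a shear of rate $c\ell$ up to a controlled error.

\begin{lemma}\label{shear}
Let $Q$ be a compact subset of the open upper half-plane. If $\rho$ is small in terms of $Q$, then for $x\in\rho Q$,
$$h(x,t)=\ell(\rho,t)+O_Q(1),\qquad\bu(x,t)=c\,\ell(\rho,t)\,(x_2,0)+O_Q(\rho\,G(t)).$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bloch}, which also gives $|\ell|\le C\ln\frac1\rho$. For $y\in\Omega$, put $s=|x-y|+d(x)\ge d(y)$. Join $x$ to $y$ by a path which moves inward to distance comparable to $s$ from the boundary, crosses over, and moves out again. Integrating \eqref{bloch} along it gives
\begin{equation}\label{osc}
|h(y)-\ell|\le C_Q\Big(1+\ln\frac s{d(x)}+\ln\frac s{d(y)}\Big).
\end{equation}

Let $\bv_*=-\nabla^\perp(\chi d^2/2)$, where $\chi$ is a smooth cutoff with small support which equals $1$ near the origin. Then $\bv_*\in V$ is smooth, and
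$$\bv_*(y)=(y_2,0)+O(|y|^2),\qquad\curl\bv_*(y)=-1+O(|y|).$$
By \eqref{curlu},
$$\curl(\bu-c\ell\bv_*)=(\curl\bg+cw)-c(h-\ell)-c\ell(1+\curl\bv_*).$$
We insert this in the first inequality of \eqref{pointwise}, noting that $d(x)$ is comparable to $\rho$. The first term contributes $O_Q(\rho G)$, and the third $O_Q(\rho^2\ln^2\rho)$. For the second we use \eqref{osc} and
$$\int_{\Omega\cap B(x,\varrho)}\ln_+\frac{\varrho}{d(y)}\,dy\le C\varrho^2\qquad\text{for }0<\varrho\le C .$$
The region $|x-y|\le d(x)/2$ contributes $O_Q(\rho)$. For $j\ge0$, the region $2^{j-1}<|x-y|/d(x)\le2^j$ contributes $O_Q(\rho(1+j)2^{-j})$. Summing, we find $\bu-c\ell\bv_*=O_Q(\rho G)$ on $\rho Q$. Since $\ell\,(\bv_*(x)-(x_2,0))=O_Q(\rho)$ there, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $\Lambda_0=1+M/\kappa$. Let $\rho Y(t)$ be a particle path. By Lemma \ref{shear}, \eqref{weq} and $b=2\kappa c$, as long as $Y\in Q$ we have
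$$Y_1'=\Lambda_tY_2+O_Q(G),\qquad Y_2'=O_Q(G),\qquad\frac d{dt}w(\rho Y,t)=-2\kappa\Lambda_t+O_Q(G).$$
Hence, on any subinterval of $[0,t]$ on which $Y\in Q$ and $|\Lambda|\le\Lambda_0$, each of the quantities
\begin{equation}\label{invariants}
Y_1-\Lambda Y_2,\qquad Y_2,\qquad w(\rho Y,\cdot)+2\kappa\Lambda
\end{equation}
varies by at most $C_Q\eta(t)$.

\emph{Step 1: the accumulated shear is bounded.} Take $Y(0)=(0,1)$ and $Q=[-2\Lambda_0-1,2\Lambda_0+1]\times[\frac12,2]$. Until $Y$ reaches $\p Q$ or $|\Lambda|$ reaches $\Lambda_0$, \eqref{hyp} and \eqref{invariants} give
$$|Y_2-1|\le C\eta(t),\qquad|Y_1|\le2\Lambda_0+C\eta(t),\qquad2\kappa|\Lambda|\le2M+C\eta(t).$$
So neither event occurs while $\eta(t)$ is small. Thus there are $t_1,\rho_1>0$, independent of $w_0$, such that
\begin{equation}\label{Lbound}
|\Lambda(\rho,t)|\le\Lambda_0\qquad\text{for }t\le t_1,\ \rho\le\rho_1 .
\end{equation}

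\emph{Step 2: the data.} Fix $\Theta\in C_c^\infty((\Lambda_0+2,\Lambda_0+3))$ with $\Theta\ge0$ and $\max\Theta=\varepsilon$. If $|\Lambda|\le\Lambda_0$ and $\Theta(\cot\vartheta-\Lambda)\ne0$, then $\cot\vartheta>2$, and so $\cos2\vartheta>0$. Therefore
$$c_0:=\ln2\,\min_{|\Lambda|\le\Lambda_0}\int_0^\pi\cos2\vartheta\;\Theta(\cot\vartheta-\Lambda)\,d\vartheta>0 .$$
For large $n$, let $\zeta_n\in C_c^\infty((0,2\rho_0))$ satisfy $0\le\zeta_n\le1$ and $\zeta_n=1$ on $[4^{-n},\rho_0]$. Set
$$w_0(x)=\Theta(x_1/x_2)\,\zeta_n(|x|)\quad\text{if }x_2>0,\qquad w_0(x)=0\quad\text{otherwise}.$$
If $\rho_0$ is small, independently of $n$, then $w_0\in C_c^\infty(B)$ and $\|w_0\|_\infty=\varepsilon$.

\emph{Step 3: the contribution of one scale.} For $0<\delta<1$, put
$$\mathcal A_\delta=\{1<|y|<2,\ y_2>\delta\},\qquad Q=[-5\Lambda_0-3,5\Lambda_0+3]\times[\tfrac\delta2,3].$$
Let $t\le t_1$ and $\rho\le\rho_1$ be small in terms of $\delta$, and suppose that $\zeta_n(|x|)=1$ on $\rho Q$. Let $Y(t)=y\in\mathcal A_\delta$. By \eqref{invariants} and \eqref{Lbound}, $Y$ stays in $Q$ on $[0,t]$, and
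$$Y(0)=(y_1-\Lambda(\rho,t)y_2,\ y_2)+O_\delta(\eta(t)).$$
Since $\Theta(y_1/y_2)$ is Lipschitz on $Q$, the third quantity in \eqref{invariants} yields
$$w(\rho y,t)=\Theta\big(y_1/y_2-\Lambda(\rho,t)\big)-2\kappa\Lambda(\rho,t)+O_\delta(\eta(t)).$$
The sets $\rho^{-1}\Omega\cap\{1<|y|<2\}$ and $\{1<|y|<2,\ y_2>0\}$ differ from $\mathcal A_\delta$ by sets of measure $O(\delta+\rho)$. On the second of them, $\re(y^{-2})=|y|^{-2}\cos2\vartheta$ has integral zero, so the constant $2\kappa\Lambda$ drops out. Using \eqref{hyp} and \eqref{Lbound}, we obtain
$$\int_{\Omega\cap\{\rho<|x|<2\rho\}}\re(x^{-2})\,w(x,t)\,dx\ge c_0-C(\delta+\rho)-C_\delta\eta(t).$$

\emph{Step 4: conclusion.} Choose first $\delta$, then $t_0\in(0,t_1]$ and $j_0$, all independent of $n$, such that Step 3 applies and the right side is at least $c_0/2$ for $t\le t_0$ and $\rho\le2^{-j_0}$. After increasing $j_0$, we have $\zeta_n(|x|)=1$ on $2^{-j}Q$ for all $j_0\le j\le n$, once $n$ is large. Summing over these scales and applying Lemma \ref{ell}, we get
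$$\ell(2^{-n},t)\le-\frac{c_0}\pi(n-j_0)+C\qquad\text{for }0\le t\le t_0,$$
with $C$ independent of $n$. Hence $\Lambda(2^{-n},t_0)<-\Lambda_0$ for large $n$. This contradicts \eqref{Lbound} and proves Theorem \ref{T2}.
\end{proof}

\end{document}
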